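# The sharp range of Leray-type blow-up rates for the Navier–Stokes equations, and their localization at singular points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheskidov and Zaya proved that a solution of the three-dimensional Navier–Stokes equations that blows up at time $T$ satisfies $\|u(t)\|_{\dot H^{3/2}}\ge c(T-t)^{-1/2}$. We prove this bound in $\mathrm{BMO}$ and in $\dot B^0_{\infty,\infty}$, the largest space with the same scaling. We show that the $\mathrm{BMO}$ and $\dot H^{3/2}$ bounds already hold on a ball of radius $O((T-t)^{1/4})$ around every singular point, with no Type I assumption. Allowing a smooth force, we determine exactly which subcritical Besov spaces admit a scale-invariant lower bound. In that setting the bound fails in $\dot H^s$ for every $s\ge5/2$.

## 1. Introduction

We normalize the viscosity to $1$ and consider
$$\partial_tu+u\cdot\nabla u-\Delta u+\nabla\Pi=f,\qquad \operatorname{div}u=0\tag{1.1}$$
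on $\mathbb R^3$ or $\mathbb T^3$. A solution is *regular* on $[0,T)$ if $u\in C([0,T);H^m)$ and $f\in C([0,T];H^m)$ for all $m$. It *blows up* at $T$ if some $H^m$ norm of $u$ is unbounded. In that case the standard $H^m$ energy estimate gives
$$\int_0^T\|u\|_\infty^2\,dt=\infty.\tag{1.2}$$
A point $x_0$ is *singular* if $u$ is unbounded in every backward parabolic neighbourhood of $(x_0,T)$.

Let $X=\dot B^{\sigma+3/p}_{p,q}$ with $\sigma>-1$ and $1\le p,q\le\infty$. The space $\dot H^s$ corresponds to $p=q=2$ and $\sigma=s-\frac32$. The lower bound suggested by scaling is
$$\|u(t)\|_X+\int_t^T\|f(s)\|_X\,ds\ \ge\ \frac{c_X}{(T-t)^{(1+\sigma)/2}},\qquad 0\le t<T,\tag{L}$$
for all regular solutions that blow up at $T$.

### Previous results

For $f=0$, (L) is known in the following cases.

- For $-1<\sigma<0$ it follows from the local theory; see [CG, DK]. For $\sigma=0$, $q=1$ it follows from Leray's $L^\infty$ bound [Le].
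- Robinson, Sadowski and Silva [RSS] proved it in $\dot H^s$ for $\frac32<s<\frac52$.
- Cheskidov and Zaya [CZ] proved it in $\dot H^{3/2}$. Independent proofs are in [CM] and [M+], and the latter also covers $\dot B^{5/2}_{2,1}$.
- The most general result I know is that of Davies and Koch [DK], on the whole space. It covers $0\le\sigma<1$ with $p,q<3/(1-\sigma)$, and $\sigma=q=1$ with $p<\infty$. At the scaling of $\dot H^{3/2}$ it requires $p,q<3$.

Local existence is also known in the inhomogeneous space $\mathrm{bmo}$ [Xu], but those estimates are not scale invariant.

McCormick et al. [M+] ask whether the scaling rate holds in $\dot H^s$ for $s\ge\frac52$. The preprint [Y] announces it for $s=\frac52$, but the later paper of Benameur and Orf [BO] lists it as open and proves it up to a factor $|\log(T-t)|^{1/2}$.

Lower bounds on shrinking balls centred at a given singular point were obtained under a Type I assumption by Barker and Prange [BP1] and by Kang, Miura and Tsai [KMT]. The results without that assumption surveyed in [BP2] do not control the centre of the ball.

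### New results

**Theorem A.** *On $\mathbb R^3$ and on $\mathbb T^3$, (L) holds for all $p,q\in[1,\infty]$ if $-1<\sigma<1$, and for all $p\in[1,\infty]$ if $\sigma=q=1$. In particular, for $f=0$,*
$$\|u(t)\|_{\dot H^{3/2}}\gtrsim\|u(t)\|_{\mathrm{BMO}}\gtrsim\|u(t)\|_{\dot B^0_{\infty,\infty}}\ge\frac c{\sqrt{T-t}}.$$

For a ball $B$, let $[g]_{\mathrm{BMO}(B)}$ be the supremum of the mean oscillations of $g$ over balls contained in $B$, and put
$$[g]_{\dot H^{3/2}(B)}^2=\iint_{B\times B}\frac{|\nabla g(x)-\nabla g(y)|^2}{|x-y|^4}\,dx\,dy.$$

**Theorem B.** *There are absolute constants $c,K>0$ with the following property. Let $u$ be a regular solution on $\mathbb R^3\times[0,T)$ with $f=0$, and let $x_0$ be any singular point at time $T$. For every $t\in[0,T)$, the ball*
$$B=B\big(x_0,\ K\|u(t)\|_2\,(T-t)^{1/4}\big)$$
*satisfies*
$$[u(t)]_{\mathrm{BMO}(B)}\ge\frac c{\sqrt{T-t}}\qquad\text{and}\qquad[u(t)]_{\dot H^{3/2}(B)}\ge\frac c{\sqrt{T-t}}.$$

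**Theorem C.** *On $\mathbb R^3$, suppose that $\sigma>1$, or that $\sigma=1$ and $q>1$. For every $\varepsilon>0$ there is a force $f\in C^\infty([0,1];\mathcal S(\mathbb R^3))$ with $\int_0^1\|f\|_X\,dt<\varepsilon$ such that the solution with $u(0)=0$ blows up at $T=1$.*

Thus, for $\sigma>-1$, **(L) holds on $\mathbb R^3$ if and only if $\sigma<1$ or $\sigma=q=1$.**

Theorem C uses the recent forced blow-up theorem of OpenAI [O, LR], which is stated in Section 4. Theorems A and B do not use it. Homogeneity of the norm is essential in Theorem C: for the inhomogeneous spaces, Cao, Chi and Nie [CCN] show that blow-up forces are dense in $L^1_tH^s$ exactly when $s<\frac12$.

Theorem C answers the question of [M+] negatively in the forced form (L). It does not settle that question for $f=0$.

### Notation

Fix a smooth radial function $\psi$ with $\psi=1$ for $|\xi|\le1$ and $\psi=0$ for $|\xi|\ge2$. Let $S_j$ be the Fourier multiplier $\psi(2^{-j}\xi)$, and let $\Delta_j=S_j-S_{j-1}$. Then $\|g\|_{\dot B^s_{p,q}}$ is the $\ell^q(\mathbb Z)$ norm of $2^{js}\|\Delta_jg\|_p$. The Leray projector is $\mathbb P$. Periodic functions are regarded as bounded functions on $\mathbb R^3$.

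We use Bernstein's inequalities and the embeddings
$$\dot B^{\sigma+3}_{1,q}\subset\dot B^{\sigma+3/p}_{p,q}\subset\dot B^\sigma_{\infty,q}\subset\dot B^\sigma_{\infty,\infty};\tag{1.3}$$
see [BCD, Chapter 2]. For fixed $\alpha\in(0,1)$ and a length $\ell>0$, define
$$N_\ell(g)=\ell\sum_{j\in\mathbb Z}\min\{2^j\ell,\ (2^j\ell)^{-\alpha}\}\,\|\Delta_jg\|_\infty.$$
A dilated dyadic annulus meets a bounded number of dyadic annuli, so $N_\ell(g)\approx N_1(\ell g(\ell\,\cdot))$. Implicit constants may depend on $\alpha$.

## 2. Proof of Theorem A

The norms in Theorem A need not control the size of the low-frequency velocity. We therefore estimate each dyadic block in a frame that follows one trajectory of the lower frequencies. This is a pointwise variant of the Lagrangian method of Hmidi and Danchin for transport-diffusion equations [BCD, Chapter 3]. Our change of frame is a translation, so it commutes with $\Delta$, $\Delta_j$ and $\mathbb P$.

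For a regular solution put
$$a_j=\|\Delta_ju\|_\infty,\qquad L_j=\sum_{k\le j-4}2^ka_k,\qquad H_j=\sum_{k\ge j-3}a_k.$$

**Lemma 2.1.** *There is an absolute constant $c>0$ such that*
$$a_j(t)\lesssim e^{-c4^jt}a_j(0)+\int_0^te^{-c4^j(t-s)}\big(\|\Delta_jf\|_\infty+L_jH_j+2^jH_j^2\big)(s)\,ds.$$

*Proof.* Fix $j,x,t$. Let $\gamma$ solve $\gamma'(s)=S_{j-4}u(\gamma(s),s)$ with $\gamma(t)=x$. Write
$$U(y,s)=u(\gamma(s)+y,s)-\gamma'(s)=U^\flat+U^\sharp,$$
where $U^\flat(y,s)=S_{j-4}u(\gamma(s)+y,s)-S_{j-4}u(\gamma(s),s)$. Then $|U^\flat|\lesssim|y|L_j$ and $|U^\sharp|\le H_j$.

The operator $\Delta_j$ annihilates constants, and $\gamma'\cdot\nabla u$ is divergence free. Hence
$$(\partial_s-\Delta)\Delta_jU=-\Delta_j\mathbb P\operatorname{div}(U\otimes U)+(\Delta_j\mathbb Pf)(\gamma(s)+y,s).$$
The spectrum of $U^\flat\otimes U^\flat$ lies in $|\xi|\le2^{j-2}$, so $\Delta_j$ annihilates this tensor too. What remains satisfies
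$$|U\otimes U-U^\flat\otimes U^\flat|\lesssim|y|L_jH_j+H_j^2.$$

Let $K_{j,\theta}$ be the kernel of $e^{\theta\Delta}\Delta_j\mathbb P\operatorname{div}$. After the substitution $\xi=2^j\zeta$, its symbol is supported in a fixed annulus, and each $\zeta$-derivative is $O(2^je^{-c4^j\theta})$. Therefore
$$\int(1+2^j|y|)\,|K_{j,\theta}(y)|\,dy\lesssim2^je^{-c4^j\theta}.$$
In the same way, $e^{\theta\Delta}\Delta_jg$ and $e^{\theta\Delta}\Delta_j\mathbb Pg$ are bounded by $Ce^{-c4^j\theta}\|\Delta_jg\|_\infty$.

Now evaluate Duhamel's formula at $y=0$, where $\Delta_jU(0,t)=\Delta_ju(x,t)$, and take the supremum over $x$. ∎

Define
$$Y(t)=\sum_j\min\{2^j,1\}\,a_j(t).$$
This function is locally bounded for a regular solution, and
$$\|\nabla S_0u\|_\infty+\|u-S_0u\|_\infty\lesssim Y,\qquad N_1(u)\le Y.\tag{2.1}$$

**Proposition 2.2.** *Let $r=2/\alpha$. There is $\varepsilon_\alpha>0$ such that, if $u$ is regular on $[0,T)$ with $T\le1$ and*
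$$\varepsilon:=N_1(u(0))+\int_0^TN_1(f)\,ds\le\varepsilon_\alpha,$$
*then $\|Y\|_{L^r(0,T)}\lesssim\varepsilon$ and $u$ does not blow up at $T$.*

*Proof.* For $j\le0$ we have $L_j\le Y$. Moreover,
$$\sum_{j\le0}2^jH_j=\sum_ka_k\sum_{j\le\min(0,k+3)}2^j\le16Y.$$
It follows that $\sum_{j\le0}2^j(L_jH_j+2^jH_j^2)\lesssim Y^2$.

For $j>0$ we have $L_j\le2^jY$ and $H_j\le4Y$. Also $\sum_{j>0}2^je^{-c4^j\theta}\lesssim\theta^{-1/2}$.

Summing Lemma 2.1 with the weights $\min\{2^j,1\}$ therefore gives
$$Y(t)\lesssim Y_0(t)+\int_0^t(t-s)^{-1/2}Y(s)^2\,ds,$$
where $Y_0$ collects the terms containing $u(0)$ and $f$. Since
$$\min\{2^j,1\}\,\|e^{-c4^jt}\|_{L^r(0,1)}\lesssim\min\{2^j,2^{-\alpha j}\},$$
Minkowski's inequality gives $\|Y_0\|_{L^r(0,T)}\lesssim\varepsilon$.

As $r>2$, the function $t^{-1/2}$ belongs to $L^{r'}(0,1)$. By Young's inequality, $y(t)=\|Y\|_{L^r(0,t)}$ satisfies
$$y\le C_1\varepsilon+C_1y^2.$$
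The function $y$ is continuous and $y(0)=0$. Hence $y\le2C_1\varepsilon$ on $[0,T)$ provided $4C_1^2\varepsilon<1$.

Finally, $\|u\|_\infty\le\|S_0u\|_\infty+Y$, and $\|S_0u\|_\infty$ is bounded by the energy inequality. So (1.2) fails. ∎

The constant $\varepsilon_\alpha$ does not depend on the period of the torus. Rescaling $[t,T)$ to $[0,1)$ therefore gives the following frequency-localized bound.

**Theorem 2.3.** *If $u$ blows up at $T$ and $\ell=\sqrt{T-t}$, then*
$$N_\ell(u(t))+\int_t^TN_\ell(f(s))\,ds\ge c_\alpha.$$

*Proof of Theorem A.* If $-1<\sigma<1$, choose $\alpha\in(0,1)$ with $\alpha+\sigma>0$. Then
$$N_\ell(g)\le\ell^{1+\sigma}\|g\|_{\dot B^\sigma_{\infty,\infty}}\sum_j\min\{(2^j\ell)^{1-\sigma},(2^j\ell)^{-\alpha-\sigma}\}\lesssim_\sigma\ell^{1+\sigma}\|g\|_{\dot B^\sigma_{\infty,\infty}}.\tag{2.2}$$
For the endpoint, $N_\ell(g)\le\ell^2\|g\|_{\dot B^1_{\infty,1}}$. Now apply Theorem 2.3 and (1.3). ∎

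Theorem 2.3 also limits the possible loss when $\sigma=1$ and $q>1$.

**Corollary 2.4.** *Let $f=0$, let $u$ blow up at $T$, and let $\beta<1$. Put $M=(T-t)^{(1+\beta)/2}\|u(t)\|_{\dot B^\beta_{\infty,\infty}}$. Then*
$$\|u(t)\|_{\dot B^1_{\infty,q}}\ge\frac{c_\beta}{(T-t)\,[\log(2+M)]^{1-1/q}}.$$

*Proof.* Fix $\alpha=\frac12$. The terms of $N_\ell(u(t))$ with $2^j\ell\le2^{-n}$ sum to $O(M2^{-(1-\beta)n})$. This is at most $c_\alpha/2$ for some integer $1\le n\lesssim_\beta\log(2+M)$. By Hölder's inequality, the other terms sum to $O(n^{1-1/q}\ell^2\|u(t)\|_{\dot B^1_{\infty,q}})$. ∎

For $\beta=-\frac32$ the energy inequality gives $M\lesssim(T-t)^{-1/4}\|u(0)\|_2$. Taking $q=2$ extends the bound of [BO] from $\dot H^{5/2}$ to the larger space $\dot B^1_{\infty,2}$.

## 3. Proof of Theorem B

Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,\frac12)$. Put $\chi_R(x)=\chi((x-x_0)/R)$. We prove a local version of Theorem 2.3.

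**Theorem 3.1.** *There is $\kappa=\kappa(\alpha)>0$ with the following property. Let $u$ and $x_0$ be as in Theorem B, and let $\ell=\sqrt{T-t}$. If $R>0$ satisfies*
$$\ell\int_{\mathbb R^3}\frac{|u(x,t)|^2}{R^2+|x-x_0|^2}\,dx\le\kappa^2,\tag{3.1}$$
*then $N_\ell(\chi_Ru(t))\ge\kappa$.*

The proof compares $u$ with the solution generated by localized data, as in Jia and Šverák [JS]. The difference is estimated with the weight $(1+|y|^2)^{-1}$, following Fernández-Dalgo and Lemarié-Rieusset [FL]; see also [BKT]. Here the comparison solution can have a large velocity, so we again use a moving frame.

We need two known facts.

**(F1)** Riesz transforms are bounded on $L^p((1+|y|^2)^{-b/2}dy)$ for $1<p<\infty$ and $0\le b<3$, because these weights belong to $A_p$ [St, Chapter V].

**(F2)** There is an absolute $\varepsilon_*>0$ such that a suitable weak solution of the unforced equations in $Q_\rho=B(0,\rho)\times(1-\rho^2,1)$ with $\rho^{-2}\iint_{Q_\rho}|u|^3\le\varepsilon_*$ is bounded in $Q_{\rho'}$ for some $\rho'>0$. No smallness of the pressure is required. This is Wolf's criterion [W]; see also [WWZ].

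*Proof of Theorem 3.1.* Translate and rescale so that $t=0$, $T=1$ and $x_0=0$, and write $u_0=u(0)$. If the conclusion fails, then $N_1(\chi_Ru_0)\lesssim\kappa$. We show that $0$ is then not singular, provided $\kappa$ is small.

**Step 1: the comparison solution.** Let $v$ be the unforced solution with data $v_0=\mathbb P(\chi_Ru_0)$. We have $N_1(v_0)\lesssim\kappa$, and (3.1) gives
$$\|v_0\|_2\le\|\chi_Ru_0\|_2\le\sqrt2\,\kappa R.$$
In this proof $Y$ denotes the quantity of Section 2 formed from $v$. By Proposition 2.2, $v$ is smooth on $[0,1]$ and $\|Y\|_{L^2(0,1)}\lesssim\kappa$.

Choose $t_1\le\frac12$ with $Y(t_1)\lesssim\kappa$. By (2.1) we can apply Proposition 2.2 again from time $t_1$, now with $\alpha=\frac23$. Thus
$$\|Y\|_{L^2(0,1)}+\|Y\|_{L^3(1/2,1)}\lesssim\kappa.\tag{3.2}$$

Let $\gamma'=S_0v(\gamma,s)$ with $\gamma(1)=0$. Since $\|S_0v\|_\infty\lesssim\|v_0\|_2\lesssim\kappa R$, we have $|\gamma(0)|\le R/8$ for small $\kappa$. Define
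$$w(y,s)=(u-v)(\gamma(s)+y,s),\qquad V(y,s)=v(\gamma(s)+y,s)-\gamma'(s).$$
Write $V=V^\flat+V^\sharp$ with $V^\sharp=(v-S_0v)(\gamma(s)+y,s)$, so that $V^\flat(0,s)=0$. With $\phi(y)=(1+|y|^2)^{-1/2}$, (2.1) gives
$$|\nabla V^\flat|+|V^\sharp|+\phi|V|\lesssim Y.\tag{3.3}$$
Put $E=\|\phi w\|_2^2$ and $D=\|\phi\nabla w\|_2^2$.

**Step 2: $E(0)\lesssim\kappa^2$.** We have
$$u_0-v_0=(1-\chi_R)u_0+z,\qquad z=(I-\mathbb P)(\chi_Ru_0),\qquad\|z\|_2\lesssim\kappa R.$$
In $B(0,R/2)$ the field $z$ is curl free and divergence free, hence harmonic. Therefore $|u_0-v_0|=|z|\lesssim\kappa R^{-1/2}$ on $B(0,R/4)$. Outside $B(0,R/4)$ we have $|x-\gamma(0)|^2\gtrsim R^2+|x|^2$. Consequently
$$E(0)\lesssim\frac{\kappa^2}R\int_{B(0,R/4)}\frac{dx}{|x-\gamma(0)|^2}+\int\frac{|u_0|^2+|z|^2}{R^2+|x|^2}\,dx\lesssim\kappa^2.$$

**Step 3: the weighted energy estimate.** The difference $w$ solves
$$\partial_sw-\Delta w+(V+w)\cdot\nabla w+w\cdot\nabla V+\nabla\pi=0.$$
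Since $\operatorname{div}(V\cdot\nabla w)=\operatorname{div}(w\cdot\nabla V)$, we have $\nabla\pi=\nabla\pi_1+\nabla\pi_2-h$, where
$$\pi_1=\mathcal R_i\mathcal R_k(w_iw_k),\qquad\pi_2=2\mathcal R_i\mathcal R_k(w_iV^\sharp_k),\qquad h=2(I-\mathbb P)(w\cdot\nabla V^\flat),$$
and the $\mathcal R_i$ are the Riesz transforms. Testing with $\phi^2w$ for $s<1$ gives
$$\begin{aligned}\tfrac12E'+D={}&\tfrac12\int|w|^2\big(\Delta\phi^2+V\cdot\nabla\phi^2\big)-\int\phi^2(w\cdot\nabla V)\cdot w\\&+\int\big(\pi_2\,w\cdot\nabla\phi^2+\phi^2h\cdot w\big)+\int\big(\tfrac12|w|^2+\pi_1\big)\,w\cdot\nabla\phi^2.\end{aligned}$$
We estimate the four integrals using (3.3), $|\nabla\phi^2|\le2\phi^3$ and $|\Delta\phi^2|\lesssim\phi^2$.

- The first is $O((1+Y)E)$.
- In the second, $V^\flat$ contributes $O(YE)$. After an integration by parts, $V^\sharp$ contributes $O(YE+YE^{1/2}D^{1/2})$.
- By (F1) with $p=b=2$, we have $\|\phi\pi_2\|_2+\|\phi h\|_2\lesssim YE^{1/2}$. So the third is $O(YE)$.
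- By (F1) with $p=\frac43$ and $b=\frac83$, we have $\|\phi^2\pi_1\|_{4/3}\lesssim\|\phi w\|_{8/3}^2$. Since $\|\nabla(\phi w)\|_2^2\lesssim E+D$, the Gagliardo–Nirenberg inequality bounds the fourth by a multiple of
$$\|\phi w\|_3^3+\|\phi w\|_{8/3}^2\|\phi w\|_4\lesssim E^{3/4}(E+D)^{3/4}.\tag{3.4}$$

Young's inequality now gives
$$E'+D\le C(1+Y^2)E+CE^3.$$
As long as $E\le1$, Gronwall's inequality, (3.2) and Step 2 give $E\lesssim\kappa^2$. For small $\kappa$, continuity therefore yields
$$\sup_{s<1}E(s)+\int_0^1D\,ds\lesssim\kappa^2.\tag{3.5}$$

**Step 4: conclusion.** The field $\tilde u=V+w=u(\gamma(s)+y,s)-\gamma'(s)$ solves the unforced equations with pressure $\Pi(\gamma(s)+y,s)+\gamma''(s)\cdot y$. It is a suitable weak solution in $Q_{1/2}$. Indeed, it is smooth for $s<1$, we have $\gamma\in C^2[0,1]$, $u$ lies in the energy class, and $\Pi\in L^{3/2}(\mathbb R^3\times(0,1))$.

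By (3.2)–(3.5), $\iint_{Q_{1/2}}|\tilde u|^3\lesssim\kappa^3$. For small $\kappa$, (F2) shows that $\tilde u$ is bounded near $(0,1)$. Since $\gamma$ is Lipschitz and $\gamma(1)=0$, so is $u$. This contradicts the singularity of $x_0$. ∎

*Proof of Theorem B.* Fix $\alpha=\frac12$ and put $R=K\|u(t)\|_2\,\ell^{1/2}$. Condition (3.1) holds if $K\ge1/\kappa$. The energy inequality and the $\dot H^1$ case of Theorem A give
$$\|u(t)\|_2^2\ge2\int_t^T\|\nabla u\|_2^2\,ds\gtrsim\ell,$$
so $R\gtrsim K\ell$.

Let $[\,\cdot\,]_B$ denote either seminorm in Theorem B. We use the standard cutoff inequality
$$\|\chi_Rg\|_{\dot B^0_{\infty,\infty}}\lesssim\|\chi_Rg\|_{\mathrm{BMO}}\lesssim[g]_B+R^{-3/2}\|g\|_{L^2(B)}.\tag{3.6}$$
By scaling it suffices to check it for $R=1$. For the Sobolev seminorm it follows from $\|\chi g\|_{H^{3/2}(\mathbb R^3)}\lesssim\|g\|_{H^{3/2}(B)}$. For BMO, consider a ball of small radius $\rho$ meeting $\operatorname{supp}\chi$, and let $\bar g$ be the mean of $g$ on it. The mean oscillation of $\chi g$ there is $O([g]_B+\rho|\bar g|)$, and $|\bar g|\lesssim\log(2/\rho)[g]_B+\|g\|_{L^2(B)}$. Larger balls are controlled by $\|g\|_{L^2(B)}$.

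By (3.1), $\|u(t)\|_{L^2(B)}\le\sqrt2\,\kappa R\ell^{-1/2}$. Theorem 3.1, (2.2) and (3.6) thus give
$$\kappa\le C\ell\,[u(t)]_B+C\kappa(\ell/R)^{1/2}.$$
For $K$ large, the last term is at most $\kappa/2$. ∎

**Remark.** Suppose the Type I bound $\sup_\rho\rho^{-1}\int_{B(x_0,\rho)}|u(t)|^2\le M$ holds. Then the left side of (3.1) is $O(M\ell/R)$, and the same proof gives Theorem B with the parabolic radius $R=K(1+M)\sqrt{T-t}$.

## 4. Proof of Theorem C

By (1.3) we may take $X=\dot B^{\sigma+3}_{1,q}(\mathbb R^3)$, where $\sigma>1$, or $\sigma=1$ and $q>1$. The Schwartz space $\mathcal S$ embeds continuously in $X$, and $\|g(\cdot/L)\|_X\approx L^{-\sigma}\|g\|_X$.

Let $\mathcal V$ be the space of real divergence-free fields whose Fourier transforms lie in $C_c^\infty(\mathbb R^3\setminus\{0\})$. A *path* from $W$ to $W'$ is a pair $(u,\Pi)\in C^\infty([0,\theta];\mathcal S)$ with $\operatorname{div}u=0$ that equals $(W,0)$ near $t=0$ and $(W',0)$ near $t=\theta$. Its force $f$ is defined by (1.1), and its *cost* is
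$$\theta+\int_0^\theta\|f\|_X\,dt.$$
Paths concatenate smoothly, and their costs add.

**Proposition 4.1.** *Every $W\in\mathcal V$ can be reached from $0$ by paths of arbitrarily small cost.*

The idea is that a linear strain costs almost nothing in $X$. We split $W$ into pieces, each of which becomes very small under a suitable strain. For each piece we strain the fluid, insert the strained piece with the force, and undo the strain.

Using a large auxiliary flow that returns to rest is the idea of Coron's return method [Co]. The evolution of waves on a linear flow is classical [CC]. Building a large strain from many dyadic scales is the mechanism of Bourgain and Li [BL].

**Lemma 4.2.** *Let $A$ be a symmetric trace-free matrix. There are divergence-free fields $V_n\in C_c^\infty$ with $V_n=Ax$ for $|x|\le2^n$ and $|\nabla^kV_n|\le C_k(1+|x|)$ for all $k\ge0$, such that*
$$\|V_n\|_X+\|V_n\cdot\nabla V_n\|_X+\|\Delta V_n\|_X\to0.$$

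*Proof.* Take a smooth $\eta$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. Put $\eta_n(x)=\eta(n^{-1}\log_2|x|)$. Then $|\nabla^k\eta_n|\le C_kn^{-1}|x|^{-k}$ for $k\ge1$. Define
$$V_n=\tfrac13\operatorname{curl}\big(\eta_n\,(Ax)\times x\big)=\eta_nAx+\tfrac13\nabla\eta_n\times\big((Ax)\times x\big).$$
Only the convergence needs proof.

Let $g$ be one of $V_n$, $V_n\cdot\nabla V_n$, $\Delta V_n$. Every term of $\nabla^2g$ contains a derivative of $\eta_n$. Hence $\nabla^2g$ is supported in $2^n\le|x|\le4^n$, and $|\nabla^{k+2}g|\le C_kn^{-1}|x|^{-1-k}$. A dyadic partition of unity in $x$ gives
$$\nabla^2g=\sum_{m=n}^{2n}g_m,\qquad\|\nabla^kg_m\|_1\le C_kn^{-1}2^{(2-k)m}.$$
Fix an integer $k>\sigma+1$. Bernstein's inequalities yield
$$2^{(\sigma+3)j}\|\Delta_jg\|_1\lesssim\frac1n\sum_{m=n}^{2n}2^{(1-\sigma)m}\cdot2^{(\sigma+1)(j+m)}\min\{1,2^{-k(j+m)}\}.$$
By Young's inequality for sequences,
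$$\|g\|_X\lesssim n^{-1}\big\|(2^{(1-\sigma)m})_{n\le m\le2n}\big\|_{\ell^q}.$$
This decays exponentially if $\sigma>1$, and it is $O(n^{1/q-1})$ if $\sigma=1$. ∎

For symmetric trace-free $A$ and $Z\in\mathcal V$, put
$$G_AZ=\mathbb P\big[e^{-A}Z(e^{-A}\,\cdot)\big]\in\mathcal V.$$

**Lemma 4.3.** *For $W,Z\in\mathcal V$ and $\varepsilon>0$, there is a path from $W$ to $W+Z$ of cost at most $\|G_AZ\|_X+\varepsilon$.*

*Proof.* Choose $a,b\in C^\infty[0,1]$ as follows. The function $b$ is nondecreasing, equals $0$ near $0$, and equals $1$ near $1$. The function $a$ vanishes near both endpoints and equals $1$ on $\operatorname{supp}b'$. Put
$$m(x,s)=e^{-a(s)A}\,(W+b(s)Z)(e^{-a(s)A}x),\qquad w=\mathbb Pm=m-\nabla\rho.$$
The spectra of these fields stay in a compact subset of $\mathbb R^3\setminus\{0\}$. Hence $w$ and $\rho=\Delta^{-1}\operatorname{div}m$ are smooth in $s$ with values in $\mathcal S$.

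Let $\mathcal L=\partial_s+a'(Ax\cdot\nabla+A)$. Direct differentiation gives
$$\mathcal Lm=b'e^{-A}Z(e^{-A}x),\qquad\mathcal L\nabla\rho=\nabla(\partial_s\rho+a'Ax\cdot\nabla\rho),$$
where the second identity uses the symmetry of $A$. Therefore
$$\mathcal Lw+\nabla\pi=b'\,G_AZ$$
for some $\pi\in C^\infty([0,1];\mathcal S)$ that vanishes near $s=0$ and $s=1$.

For $0\le t\le\theta$ put $s=t/\theta$ and $\beta(t)=\theta^{-1}a'(t/\theta)$, and define
$$u=w(\cdot,s)+\beta V_n,\qquad\Pi=\theta^{-1}\pi(\cdot,s).$$
This is a path from $W$ to $W+Z$. Its force is
$$\begin{aligned}f={}&\theta^{-1}b'(s)\,G_AZ+(w\cdot\nabla w-\Delta w)\\&+\beta'V_n+\beta^2V_n\cdot\nabla V_n-\beta\Delta V_n\\&+\beta\big[(V_n-Ax)\cdot\nabla w+w\cdot\nabla(V_n-Ax)\big].\end{aligned}$$
In $L^1(0,\theta;X)$ the first term has norm $\|G_AZ\|_X$. The second has norm $O(\theta)$, independently of $n$. Fix $\theta$ so small that this norm plus $\theta$ is below $\varepsilon/2$.

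Now let $n\to\infty$. The second line tends to $0$ in $L^1(0,\theta;X)$ by Lemma 4.2. The third line tends to $0$ in $\mathcal S$, uniformly in $t$. Indeed, $V_n-Ax$ vanishes for $|x|\le2^n$, and it and its derivatives grow at most linearly, uniformly in $n$. ∎

**Lemma 4.4.** *Let $W\in\mathcal V$ and $\lambda\ge4$. There are finitely many $W_i\in\mathcal V$ and symmetric trace-free matrices $A_i$ with*
$$W=\sum_iW_i,\qquad\sum_i\|G_{A_i}W_i\|_X\le C_W\,\lambda^{1-2\sigma}.$$

*Proof.* Put $\delta=\lambda^{-3}$. Choose a maximal family of lines $\mathbb Re_i$ with mutual angles at least $\delta$. It has $O(\delta^{-2})=O(\lambda^6)$ members. Take an associated partition of unity $\mu_i$ on $\mathbb R^3\setminus\{0\}$. Each $\mu_i$ is smooth, even, homogeneous of degree $0$ and supported within angle $2\delta$ of $\mathbb Re_i$, with $|\nabla^k\mu_i|\le C_k\delta^{-k}$ on the unit sphere. Set $\widehat W_i=\mu_i\widehat W$.

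Fix $i$, and use orthonormal coordinates $\zeta=(\zeta_1,\zeta')$ with first axis $e_i$. Define $A_i$ by
$$e^{A_i}=F=\operatorname{diag}(\lambda^2,\lambda^{-1},\lambda^{-1}).$$
The Fourier transform of $G_{A_i}W_i$ is $\mathbb P(\xi)F^{-1}\widehat W_i(F\xi)$. At $\xi=\lambda^{-2}\zeta$ it equals $\lambda\,\widehat g_i(\zeta)$, where
$$\widehat g_i(\zeta)=\mathbb P(\zeta)\,(\lambda F)^{-1}\,\mu_i(1,\delta\zeta'/\zeta_1)\,\widehat W(\zeta_1,\delta\zeta').$$
On the support of $\widehat g_i$ we have $|\zeta'|\lesssim|\zeta_1|\approx_W1$. The matrix $(\lambda F)^{-1}$ has norm $1$. Each derivative falling on $\mu_i$ comes with a compensating factor $\delta$. So the $g_i$ are bounded in $\mathcal S$, uniformly in $i$ and $\lambda$.

Inverting the Fourier transform gives $G_{A_i}W_i(x)=\lambda^{-5}g_i(\lambda^{-2}x)$. Hence $\|G_{A_i}W_i\|_X\le C_W\lambda^{-5-2\sigma}$. Summing over the $O(\lambda^6)$ indices proves the lemma. ∎

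*Proof of Proposition 4.1.* Since $\sigma\ge1$, the bound in Lemma 4.4 tends to $0$ as $\lambda\to\infty$. Fix $\lambda$ large, and add the finitely many $W_i$ one at a time using Lemma 4.3. ∎

We now use the forced blow-up theorem.

**Theorem (OpenAI [O]; simplified proof by Lei and Ren [LR]).** *There are $f^*\in C_c^\infty(\mathbb R^3\times(0,\infty))$ and a smooth solution $(u^*,\Pi^*)$ of (1.1) on $\mathbb R^3\times[0,1)$ with force $f^*$, supported in a fixed compact subset of $\mathbb R^3$, such that $\limsup_{t\to1}\|u^*(t)\|_\infty=\infty$.*

*Proof of Theorem C.* Let $0<\varepsilon<\frac12$. Choose $t_1\in(\frac12,1)$ with $\int_{t_1}^1\|f^*\|_X\,dt<\varepsilon$. For large $J$, the field $W=(S_J-S_{-J})u^*(t_1)\in\mathcal V$ satisfies $\|u^*(t_1)-W\|_X<\varepsilon$.

By Proposition 4.1 there is a path from $0$ to $W$ of cost less than $\varepsilon$. Translate it in time so that it ends at $t_1$, and set $(u,\Pi)=0$ before it starts. For $t\ge t_1$ put
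$$u=W+b\Big(\frac{t-t_1}\theta\Big)(u^*-W),\qquad\Pi=b\Big(\frac{t-t_1}\theta\Big)\Pi^*.$$
Here $b$ is as in Lemma 4.3, extended by $1$ to the right, and $\theta<(1-t_1)/2$.

On $[t_1,t_1+\theta]$ the force equals $\theta^{-1}b'\,(u^*(t)-W)$ plus terms that are bounded in $\mathcal S$ uniformly in $\theta$. Its $L^1_tX$ norm on this interval therefore tends to $\|u^*(t_1)-W\|_X<\varepsilon$ as $\theta\to0$. After time $t_1+\theta$ we have $u=u^*$ and $f=f^*$.

For small $\theta$ we thus obtain $f\in C^\infty([0,1];\mathcal S)$ with $\int_0^1\|f\|_X\,dt<3\varepsilon$. The solution $u$ starts from rest, is regular on $[0,1)$, and blows up at $1$. ∎

**Remark.** Proposition 4.1 alone shows that the Riccati method of [CZ] cannot reach $s\ge\frac52$, even for $f=0$. Suppose that $\frac d{dt}\|u\|_{\dot H^s}^2\le\Phi(\|u\|_{\dot H^s})$ held for all unforced regular solutions on $\mathbb R^3$, with $\Phi$ bounded on bounded sets. Any state of a forced solution is an admissible initial datum. So forced solutions would satisfy the same inequality with the extra term $2\|u\|_{\dot H^s}\|f\|_{\dot H^s}$. Paths of small cost starting from $0$ would then stay in the unit ball of $\dot H^s$, contradicting Proposition 4.1.
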